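\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bX}{{\bf X}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cV}{{\cal V}}
\newcommand{\en}{\varepsilon_n}
\newcommand{\comp}{{\rm comp}}

\title{\bf Exact minimax rates for classification\\ by sparse additive models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
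We study binary classification when the logit is a sum of $d_0$ univariate functions of $d$ features. Sparse group Lasso and Slope classifiers are known to be adaptively minimax up to log-factors under a restricted eigenvalue condition. We remove both the log-factors and the condition: one adaptive classifier attains the minimax rate over Sobolev, analytic and Besov classes of smoothness $s>\max(1/2,1/p)$ for every distribution of the features. For Sobolev and Besov classes we also find the minimax rate under the low-noise condition, with its exact dependence on $d_0$, and show that this dependence changes at $s=1/2$. The classifier uses exhaustive search. For bounded logits, a convex multilevel Slope classifier removes the log-factors under the restricted eigenvalue condition. Under a hardness conjecture for sparse PCA, no polynomial-time classifier can do so without a restriction on the logit.
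\end{abstract}

\section{Introduction} \label{sec:intro}
Let $\bX\in[0,1]^d$ be a vector of features with distribution $\mP_X$, and let $Y\in\{0,1\}$ be a label with $P(Y=1|\bX=\bx)=p(\bx)$. The error $R(\eta)=P(Y\ne\eta(\bX))$ is minimized by $\eta^*=I\{g\ge0\}$, where $g=\ln\frac{p}{1-p}$. A classifier $\widehat\eta$ built from $n$ independent observations is judged by its excess risk $\cE(\widehat\eta,\eta^*)=\mE R(\widehat\eta)-R(\eta^*)$.

For an unstructured smooth $g$ the optimal rate deteriorates quickly with $d$. The sparse additive model (SpAM) avoids this by postulating
\be \label{eq:spam}
g(\bx)=\mu+\sum_{j=1}^{d_0}g_j(x_{i_j}),
\ee
where the number $d_0$, the distinct indices $i_j$ and the smoothness $s_j$ of each $g_j$ are unknown.

Abramovich \cite{a22} proposed logistic sparse group Lasso and Slope classifiers for (\ref{eq:spam}). Under a weighted restricted eigenvalue (WRE) condition with constant $\nu$, his better upper bound and his lower bound over Sobolev and Besov classes are of the orders
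$$
\sqrt{\frac1\nu\Big(\frac{d_0\ln(de/d_0)}{n}+\ln n\sum_j n^{-\frac{2s_j}{2s_j+1}}\Big)}
\qquad\mbox{and}\qquad
\sqrt{\frac{d_0\ln(de/d_0)}{n}+\sum_j n^{-\frac{2s_j}{2s_j+1}}}.
$$
He conjectured that, under suitable conditions, a complexity-based method closes the gap adaptively for a general design.

Most other work concerns regression. The convex estimators of \cite{ky10,rwy12,tz19,hss22} are tuned to a known smoothness. Exact adaptive rates are available on a lattice \cite{al15} and in white noise \cite{dit14}. Two results are closest to ours. The multi-resolution group Lasso of Yao and Zhang \cite{yz20} adapts to Sobolev smoothness $s_j>1/2$ under a compatibility condition, with $\ln d$ in place of $\ln(de/d_0)$. Suzuki \cite{s12} dispenses with restricted eigenvalues for a Bayesian estimator in fixed-design regression. For dependent random designs, the recent analysis \cite{fgl26} assumes two-sided bounds on the joint density and does not cover sparse models. Under the low-noise condition, classification rates were studied for H\"older classes in fixed dimension in \cite{at07} and for sparse linear logits in \cite{ag19}.

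This paper proves the following.
\begin{enumerate}
\item A complexity-based classifier attains the lower bound above, adaptively and with no log-factor. It needs no eigenvalue condition and no bound on the logit. For Sobolev and analytic classes, and Besov classes with $s_j>\max(1/2,1/p_j)$, it needs no condition on $\mP_X$ at all (Theorem \ref{th:upper}).
\item The same classifier is minimax over all designs under the low-noise condition with any unknown exponent $\alpha\ge0$ (Theorems \ref{th:marginupper} and \ref{th:marginlower}). For common smoothness $s\ne1/2$, $s>1/p$, the rate is, up to truncation at one,
\be \label{eq:equal}
\left(\frac{d_0\ln(de/d_0)}{n}\right)^{\frac{1+\alpha}{2+\alpha}}+
\left(\frac{d_0^{\,\max(1+\frac1{2s},\,\frac1s)}}{n}\right)^{\frac{s(1+\alpha)}{(2+\alpha)s+1}}.
\ee
Thus, for $\alpha=0$, dependence between the features costs nothing when $s>1/2$ and can cost a power of $d_0$ when $s<1/2$.
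\item For $s_j>1/2$ and bounded logits and marginal densities, a convex classifier removes the log-factor under the WRE condition of \cite{a22} (Theorem \ref{th:upper}). Conditionally on a hardness conjecture, its constant cannot be freed from the size of the logit by any polynomial-time method (Proposition \ref{pr:hard}).
\end{enumerate}

The main difficulty with an arbitrary design is that the truncation errors of the $d_0$ components may all point in the same direction. We therefore do not truncate at the usual resolution. We keep each fine-scale detail at random and reweight it, so that the errors are centred and independent at every point $\bx$. This is a multiscale use of Maurey's sampling argument \cite{p81}.

Section \ref{sec:model} defines the classifiers and Section \ref{sec:minimax} gives their rates. Section \ref{sec:example} describes a computationally hard example. The proofs are in the Appendix.

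\section{SpAM classifiers} \label{sec:model}
Let $\{\psi_\ell\}_{\ell\ge0}$, $\psi_0=1$, be either the cosine basis $\psi_\ell(x)=\sqrt2\cos(\pi\ell x)$ or a wavelet basis on $[0,1]$ with $r\ge2$ vanishing moments \cite{cdv93}. In the latter case the coarsest scaling functions are rotated so that the first is constant. Level $k\ge0$ consists of the indices $I_k=\{2^k,\ldots,2^{k+1}-1\}$. For wavelets,
\be \label{eq:wav}
\Big\|\sum_{\ell\in I_k}|\psi_\ell|\Big\|_\infty\le C2^{k/2},\qquad \|\psi_\ell\|_1\le C2^{-k/2}\quad(\ell\in I_k).
\ee
Since $\mu$ is unrestricted, we may assume $\int_0^1g_j=0$. For a coefficient matrix $A=(A_{j\ell})_{j\le d,\,\ell\ge1}$ with rows $A_j$, put $f_{A_j}=\sum_\ell A_{j\ell}\psi_\ell$ and $f_A(\bx)=\sum_jf_{A_j}(x_j)$.

Both classifiers compute a list of candidates from one half of the sample and return the candidate with the fewest errors on the other half. In the definitions and upper bounds we let each half have size $n$, which changes only constants.

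\paragraph{Multilevel Slope classifier.}
Use the levels $k\le k^*$, where $k^*$ is the largest integer with $2^{k^*+1}\le n/\ln n$. Let $|A|_{(j)2}$ be the $j$-th largest Euclidean norm of a row, and let $|A|_{jk(l)}$ be the $l$-th largest of $|A_{j\ell}|$, $\ell\in I_k$. Define
$$
\|A\|_{gr}=\sum_{j=1}^d\sqrt{\frac{\ln(de/j)}n}\,|A|_{(j)2},\qquad
\|A\|_{lev}=\sum_{j=1}^d\sum_{k=0}^{k^*}\sum_{l=1}^{2^k}\sqrt{\frac{\ln(2^ke/l)}n}\,|A|_{jk(l)}.
$$
A candidate is $I\{f\ge0\}$, where $f=\widetilde\mu+f_A$ solves the convex program
\be \label{eq:convex}
\min\Big\{\frac1n\sum_{i=1}^n\big(\ln(1+e^{f(\bX_i)})-Y_if(\bX_i)\big)+\lambda\big(\|A\|_{gr}+\tau\|A\|_{lev}\big):\ |\widetilde\mu|+\sum_j\|f_{A_j}\|_\infty\le\bar b\Big\}.
\ee
The parameters $\lambda,\tau,\bar b$ run over the powers of two in $[1,n]$. The selected candidate is $\widehat\eta_{mS}$.

In \cite{a22} an entire row is sorted at once, and each retained coefficient costs $\ln n$. When we sort within levels, a full level costs only a constant per coefficient. Level-wise penalties for additive models appear in \cite{yz20}, and a sup-norm constraint in \cite{ky10}.

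\paragraph{Complexity classifier.}
We use two families of models. The function $\Phi_k(v)=v\ln(2^ke/v)$, $\Phi_k(0)=0$, is increasing and concave on $[0,2^k]$. If $A$ has $d'$ nonzero rows and $n_{jk}$ nonzero entries on level $k$ of row $j$, put
$$
\comp(A)=d'\ln(de/d')+\sum_j\sum_{k\ge0}\Phi_k(n_{jk}).
$$
Let $\cV_D$ be the set of classifiers $I\{\widetilde\mu+f_A\ge0\}$ with $\comp(A)\le D$.

The second family is discrete. Write $\psi^{(r)}_\ell$ for the wavelets with $r$ vanishing moments. Integers $r\ge2$, $i,K\ge0$ and a finitely supported integer sequence $z$ define an {\em atom} $f$ and its length $L(f)$:
\begin{align*}
f&=2^{-i}\sum_{k\ge0}\frac{2^{-k/2}}{(1+|k-K|)^2}\sum_{\ell\in I_k}z_\ell\psi^{(r)}_\ell,\\
L(f)&=r+i+8\cdot2^K+2\sum_{k\ge0}\sum_{\ell\in I_k}\big(\ln(1+|z_\ell|)+(k-K)_+I\{z_\ell\ne0\}\big).
\end{align*}
A {\em term} is $uf$, where $u\ne0$ is an integer and $f$ is an atom. Its length is $L(f)+2\ln(1+|u|)$. Consider functions $G(\bx)=v/n+\sum_{j\in J}F_j(x_j)$, where $v\in\mathbb Z$ and each $F_j$ is a nonempty finite sum of terms. The length of $G$ is $2\ln(1+|v|)+2|J|\ln(de/|J|)$ plus the lengths of all its terms. Let $\cH_D$ be the set of classifiers $I\{G\ge0\}$ with $G$ of length at most $D$.

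The candidates are minimizers of the number of training errors over $\cV_D$ and over $\cH_D$, $D=1,\ldots,n$. The selected one is $\widehat\eta_C$. Neither classifier takes any input other than the data and the basis.

\section{Minimaxity across various function classes} \label{sec:minimax}
Let $\beta_\ell$, $\ell\ge1$, be the coefficients of a univariate function, and let $\beta_{[k]}=(\beta_\ell)_{\ell\in I_k}$. As in \cite{a22}, we consider three kinds of classes:
\begin{itemize}
\item Sobolev, $\widetilde H^s$ (cosines): $\sum_\ell\ell^{2s}\beta_\ell^2\le R^2$, where $s>1/2$;
\item analytic, ${\cal A}^a$ (cosines): $\sum_\ell e^{2a\ell}\beta_\ell^2\le R^2$, where $a>0$;
\item Besov, $B^s_{p,q}$ (wavelets): the sequence $2^{k(s+1/2-1/p)}|\beta_{[k]}|_p$ has $l_q$-norm at most $R$, where $1\le p,q\le\infty$ and $(1/p-1/2)_+<s<r$.
\end{itemize}
Functions are taken continuous whenever possible. Fix classes $\cF_1,\ldots,\cF_{d_0}$ associated with the same basis, and let $\cG$ be the set of logits (\ref{eq:spam}) with $g_j\in\cF_j$. Put $m_j(t)=t^{1/(2s_j+1)}$ for Sobolev and Besov classes, $m_j(t)=a_j^{-1}\ln t$ for analytic ones, and
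$$
S=d_0\ln\frac{de}{d_0},\qquad M(t)=\sum_{j=1}^{d_0}m_j(t),\qquad \en=\sqrt{\frac{S+M(n)}n}.
$$
The parameters $(s_j,1/p_j)$ or $a_j$ range over a fixed compact set on which the hypotheses of the theorem at hand hold. Constants $c,C$ may depend on this set, on the basis, on $R$, and on $\Lambda,\alpha,C_0$ where these appear. They never depend on $n$, $d$ or $d_0$.

The next condition is needed only for the convex classifier.
\begin{assumption}[WRE] \label{as:wre}
There is $\nu\in(0,1]$ such that ${\rm Var}\,f_A(\bX)\ge\nu\|A\|_F^2$ for all $A$ supported on the levels $k\le k^*$ with
$$
\|A\|_{gr}+\sqrt{\frac{\ln n}n}\sum_{j,\ell}|A_{j\ell}|\le c_0\sqrt{\frac{S+M(n)\ln n}n}\,\|A\|_F.
$$
\end{assumption}
Up to the value of $c_0$, this cone lies inside the sparse group Slope cone of \cite[Assumption 3.1]{a22}. The variance is the quadratic form of the cross-covariance matrices of the basis functions.

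\subsection{Sobolev, analytic and smooth Besov classes}
Call a class {\em smooth} if it is Sobolev, analytic, or Besov with $s>1/2$.

\begin{theorem} \label{th:upper}
Let $g\in\cG$, where all $\cF_j$ are smooth.
\begin{enumerate}
\item For Sobolev and analytic classes, and for Besov classes with all $s_j>1/p_j$, every distribution $\mP_X$ satisfies
$$
\cE(\widehat\eta_C,\eta^*)\le C\en.
$$
For the remaining smooth Besov classes the same holds if the marginal densities of $\bX$ are bounded by $\Lambda$.
\item Let the marginal densities be bounded by $\Lambda$, let $\|g\|_\infty\le b$, and let Assumption \ref{as:wre} hold with a sufficiently large constant $c_0$. Then
$$
\cE(\widehat\eta_{mS},\eta^*)\le C_b\,\en/\sqrt\nu,
$$
where $C_b$ depends also on $b$. The required $c_0$ does not depend on $b$ or $\nu$.
\end{enumerate}
\end{theorem}

For $s\le1/p$, Besov functions are in general defined only almost everywhere, so some condition on the marginals is needed even to define the model. The bounds $b$ and $\Lambda$ in part 2 are not listed as hypotheses in \cite{a22}. The proof there does use a quadratic lower bound on the logistic excess risk and a bound on the $L_2(\mP_X)$-norm by the norm of the coefficients, and $b$ and $\Lambda$ play these roles here. For analytic classes \cite{a22} states the rate $\en/\sqrt\nu$, but its argument yields $M(n)\ln n$ in place of $M(n)$.

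The matching lower bound is stated in \cite{a22} for the worst design. It already holds for the uniform one.

\begin{theorem} \label{th:lower}
Let $\mP_X$ be uniform on $[0,1]^d$ and $n\ge2$. For all the classes above, smooth or not,
$$
\inf_{\widetilde\eta}\sup_{g\in\cG}\cE(\widetilde\eta,\eta^*)\ge c\min(1,\en).
$$
\end{theorem}

\subsection{Rough Besov classes}
The whole Besov range is covered if the active features satisfy an {\em upper} eigenvalue bound.

\begin{theorem} \label{th:rough}
Let $\cF_j$ be Besov classes with $(1/p_j-1/2)_+<s_j<r$, and let $g\in\cG$. Suppose that
\be \label{eq:U}
\mE\Big(\sum_{j=1}^{d_0}f_j(X_{i_j})\Big)^2\le\Lambda\sum_{j=1}^{d_0}\int_0^1f_j^2\qquad\mbox{whenever all }\int_0^1f_j=0.
\ee
Then $\cE(\widehat\eta_C,\eta^*)\le C\en$.
\end{theorem}
Condition (\ref{eq:U}) holds, for instance, if the joint density of the active features is at most $\Lambda$. The next subsection shows that it cannot be dropped when $s_j<1/2$.

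\subsection{Arbitrary designs and low noise}
The low-noise condition \cite{t04} with exponent $\alpha\ge0$ is
\be \label{eq:margin}
P(|2p(\bX)-1|\le u)\le C_0u^\alpha\qquad\mbox{for all }u>0.
\ee
It is void for $\alpha=0$, $C_0=1$. For $t>0$ let $N(t)$ be the positive solution of
$$
\sum_{j:\,s_j<1/2}N^{-s_j}=\sqrt{N/t},
$$
and let $N(t)=0$ if the sum is empty. The function $\rho(t)=\sqrt{(S+M(t)+N(t))/t}$ is continuous and decreasing. Let $h_n$ be the smaller of $1$ and the unique root of
\be \label{eq:h}
h=\rho(nh^\alpha).
\ee
One may think of $nh^\alpha$ as the number of observations with $|2p-1|\lesssim h$.

\begin{theorem} \label{th:marginupper}
Let $\cF_j$ be Sobolev classes, or Besov classes with $s_j>1/p_j$ and $s_j\ne1/2$. For all $g\in\cG$ and all $\mP_X$ satisfying (\ref{eq:margin}),
$$
\cE(\widehat\eta_C,\eta^*)\le Ch_n^{1+\alpha}.
$$
If some $s_j$ equal $1/2$, this holds with $M(t)\ln(ed_0)$ in place of $M(t)$ in the definition of $\rho$.
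\end{theorem}

\begin{theorem} \label{th:marginlower}
Let $\cF_j$ be Sobolev classes, or Besov classes with $s_j>1/p_j$, and let $C_0$ be a sufficiently large constant. Then
$$
\inf_{\widetilde\eta}\sup\cE(\widetilde\eta,\eta^*)\ge c\,h_n^{1+\alpha},
$$
where the supremum is over all $g\in\cG$ and $\mP_X$ satisfying (\ref{eq:margin}).
\end{theorem}

For $s_j\equiv s$, solving (\ref{eq:h}) gives (\ref{eq:equal}). When $d=1$ this is the rate of Audibert and Tsybakov \cite{at07}. Covering each component separately in the sup-norm would give the larger factor $d_0^{1+1/s}$.

For $\alpha=0$ and $s<1/2$ the nonparametric term is $d_0^{1/(2s+1)}n^{-s/(2s+1)}$ rather than $\sqrt{d_0}\,n^{-s/(2s+1)}$. The proof shows that this lower bound persists with $\nu=1/2$, bounded marginal densities and bounded logits. Hence, for $s<1/2$, the Besov bound of \cite[Theorem 3.6]{a22} needs a further hypothesis such as (\ref{eq:U}).

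\section{Example: a computationally hard design} \label{sec:example}
One would like a polynomial-time classifier with the guarantee of part 1 of Theorem \ref{th:upper}. We give evidence that there is none.

Let $v=(v_0,\ldots,v_d)$, where $v_0=-1$ and the rest is a uniformly random vector in $\{0,\pm1\}^d$ with $k$ nonzero entries. Negative-spike sparse PCA is the problem of testing $N(0,I_{d+1})$ against $N(0,I_{d+1}-vv^T/(k+2))$. Buhai, Ding and Tiegel \cite{bdt24} conjecture that, for any fixed $0<\delta\le0.1$, no polynomial-time test with $o(\min(d,k^{2-\delta}))$ observations succeeds with probability $1-o(1)$. They support this by low-degree and statistical query lower bounds, and reduce the problem to sparse linear regression. We adapt their reduction.

\begin{proposition} \label{pr:hard}
Assume this conjecture, and let all $\cF_j=\widetilde H^s$ for a fixed $s>1/2$. There is a constant $\Lambda$ for which no polynomial-time classifier has excess risk at most $n^{o(1)}\en$ uniformly over $d$, $d_0$, $g\in\cG$ and designs with marginal densities at most $\Lambda$ that satisfy Assumption \ref{as:wre} with $\nu=1/2$.
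\end{proposition}

Several questions remain. At $s_j=1/2$ our bounds for arbitrary designs differ by a power of $\ln(ed_0)$. We have not found the low-noise rate for analytic classes. We also do not know whether a convex method attains (\ref{eq:equal}) when $\alpha>0$ or $s<1/2$.

\appendix
\section{Appendix}
Constants may change from line to line. We write $\|\cdot\|_P$ for the $L_2(\mP_X)$-norm. For a fixed classifier, $\cE(\eta)=\mE\,|2p(\bX)-1|I\{\eta(\bX)\ne\eta^*(\bX)\}$. Since $2p-1=\tanh(g/2)$,
\be \label{eq:plug}
\cE(I\{f\ge0\})\le\|f-g\|_P/2.
\ee

\subsection{Proofs of the upper bounds}
The excess risk is at most one. We may therefore assume that $n$ is large and that the claimed rate is below a small constant. In particular, the model indices chosen below are at most $n$. Relabel the features so that $i_j=j$, and let $\beta_{j\ell}$ be the coefficients of $g_j$.

The first lemma is standard (see \cite{t04,bbl05}).
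\begin{lemma} \label{le:erm}
Under (\ref{eq:margin}), a minimizer of the empirical error over a finite set $\cH$ has excess risk at most
$C\min_{\eta\in\cH}\cE(\eta)+C\big(\ln(e|\cH|)/n\big)^{\frac{1+\alpha}{2+\alpha}}$.
\end{lemma}
\begin{proof}
For all $u>0$ we have $\cE(\eta)\ge u(P(\eta\ne\eta^*)-C_0u^\alpha)$. So the excess loss of $\eta$ has variance at most $C\cE(\eta)^{\alpha/(1+\alpha)}$. Apply Bernstein's inequality, a union bound and Young's inequality. With probability at least $1-2e^{-y}$, the empirical excess risk of every $\eta\in\cH$ is within $\cE(\eta)/2+C((y+\ln|\cH|)/n)^{(1+\alpha)/(2+\alpha)}$ of $\cE(\eta)$. Integrate over $y$.
\end{proof}

Apply the lemma conditionally on the first half of the sample. The selection step then costs a constant factor plus $C(\ln n/n)^{(1+\alpha)/(2+\alpha)}$. Since $M(n)\ge c\ln n$, this is harmless in Theorems \ref{th:upper} and \ref{th:rough}. For Theorem \ref{th:marginupper} we check it below. Thus it is enough to exhibit one good candidate.

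Until Section \ref{sec:pfmargin} we write $m_j=m_j(n)$ and $M=M(n)$.
\begin{lemma} \label{le:count}
Let $v_{jk}=\sum_{\ell\in I_k}\min(1,\sqrt n|\beta_{j\ell}|)^\gamma$, where either $\gamma=2$, or $\gamma=1$ and $\cF_j$ is smooth. Then $\sum_kv_{jk}\le\sum_k\Phi_k(v_{jk})\le Cm_j$.
\end{lemma}
\begin{proof}
The levels with $2^k<m_j$ contribute at most $2m_j$. Let $2^k\ge m_j$. For a Besov class, or a Sobolev class with $p_j=2$, put $u=\min(p_j,\gamma)$. By H\"older's inequality,
$$
v_{jk}\le2^k\big(R\sqrt n\,2^{-k(s_j+1/2)}\big)^u=R^um_j(m_j/2^k)^\kappa,\qquad\kappa=u(s_j+1/2)-1>0.
$$
For an analytic class, $v_{jk}\le R\sum_{\ell\ge2^k}e^{-a_j\ell/2}\le C2^{-k}$, which is a bound of the same form with $\kappa=1$. Now use $\Phi_k(v)\le C_\delta v^{1-\delta}2^{k\delta}$ with a fixed $\delta>0$ such that $\kappa(1-\delta)>\delta$, and sum the geometric series.
\end{proof}

\subsubsection{Proofs of Theorem \ref{th:upper}, part 1, and Theorem \ref{th:rough}}
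We first count supports. There are at most $e^{\Phi_k(v)}$ subsets of $I_k$ of size $v\ge1$, and $\Phi_k(v)\ge\max(v,\ln(2^ke))$. Hence the sum of $\exp(-4\sum_k\Phi_k(n_{jk}))$ over the supports of one row is at most $\prod_k(1+2^{-k})\le e^2$. The sum of $e^{-4\comp}$ over all supports is then at most $\sum_{i\ge0}\binom di(de/i)^{-4i}e^{2i}\le2$.

So $\cV_D$ is a union of at most $2e^{4D}$ classes of halfspaces, each of VC dimension at most $D+1$. By the Sauer--Shelah lemma its VC dimension is at most $CD$. The empirical minimizer over $\cV_D$ therefore has excess risk at most $\inf_{\cV_D}\cE+C\sqrt{D/n}$ (see \cite[Section 3]{bbl05}). By (\ref{eq:plug}), it suffices to find $A$ with
\be \label{eq:goal}
\comp(A)\le S+CM,\qquad\|\mu+f_A-g\|_P^2\le CM/n.
\ee

For Theorem \ref{th:rough}, keep the coefficients with $|\beta_{j\ell}|>n^{-1/2}$ and take $\gamma=2$ in Lemma \ref{le:count}. Then $n_{jk}\le v_{jk}$, and by (\ref{eq:U}) the squared error is at most $\Lambda\sum v_{jk}/n$. This gives (\ref{eq:goal}).

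For Theorem \ref{th:upper}, suppose that $\mE\psi_\ell^2(X_j)\le C$ for all $j,\ell$. This holds for cosines under every design, and for wavelets when the marginal densities are bounded. Put $\pi_{j\ell}=\min(1,\sqrt n|\beta_{j\ell}|)$. Independently let $A_{j\ell}=\beta_{j\ell}/\pi_{j\ell}$ with probability $\pi_{j\ell}$, and $A_{j\ell}=0$ otherwise. Lemma \ref{le:count} with $\gamma=1$ and the concavity of $\Phi_k$ give
$$
\mE\sum_{j,k}\Phi_k(n_{jk})\le CM,\qquad
\mE\|\mu+f_A-g\|_P^2\le C\sum_{0<\pi_{j\ell}<1}\frac{\beta_{j\ell}^2}{\pi_{j\ell}}\le\frac Cn\sum_{j,\ell}\pi_{j\ell}\le\frac{CM}n.
$$
By Markov's inequality some realization satisfies (\ref{eq:goal}).

The remaining case is that of smooth Besov classes with $s_j>1/p_j$ and an arbitrary design. It is Theorem \ref{th:marginupper} with $\alpha=0$ and $N=0$. \qed

\subsubsection{Proof of Theorem \ref{th:upper}, part 2}
We use three tools. The first is Talagrand's inequality \cite{b02}. If $Z$ is the supremum of the absolute centred empirical mean over a separable class with $|f|\le U$ and $\mE f^2\le\sigma^2$, then
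\be \label{eq:tal}
P\big(Z>2\mE Z+C\sigma\sqrt{y/n}+CUy/n\big)\le e^{-y}.
\ee
The other two come from the analysis of Slope in \cite{blt18}. Let $y_1,\ldots,y_m\ge0$ be possibly dependent variables with $\mE e^{y_i}\le C$. Put $Q=1+\ln(m^{-1}\sum e^{y_i})$. The $l$-th largest of them satisfies $le^{y_{(l)}}\le\sum e^{y_i}$, so
\be \label{eq:order}
y_{(l)}\le Q\ln(me/l)\ \mbox{ for all }l,\qquad Q\ge1,\qquad\mE Q\le C.
\ee
Finally, let $|x|_*=\sum_lw_l|x|_{(l)}$ with nonincreasing $w_l\ge0$, and let $x$ have $v$ nonzero entries. Then
\be \label{eq:slope}
|x|_*-|x+a|_*\le\sum_{l\le v}w_l|a|_{(l)}-\sum_{l>v}w_l|a|_{(l)}\le2\Big(\sum_{l\le v}w_l^2\Big)^{1/2}|a|_2-|a|_*.
\ee
To see this, bound $|x+a|_*$ from below by assigning the first $v$ weights to the support of $x$ in the order of $|x|$, and the other weights in the order of $|a|$. The argument also applies when the entries are vectors.

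\begin{lemma} \label{le:noise}
Let $\xi_{j\ell}=n^{-1}\sum_i\sigma_i\psi_\ell(X_{ij})$, where $\sigma_i$ are independent random signs. There is a random variable $Q'$ with $\mE Q'\le C$ such that, for all $A$ supported on the levels $k\le k^*$,
$$
|\langle\xi,A\rangle|\le Q'\Big(\|A\|_{gr}+\|A\|_{lev}+\frac{\ln(de)}n\sum_j\|f_{A_j}\|_\infty\Big).
$$
\end{lemma}
\begin{proof}
Fix a row $j$. Let $T_k$ be the supremum of $\langle\xi_j,a\rangle$ over vectors $a$ supported on $I_k$ with $\|a\|_{lev}\le1$. We have $\|\psi_\ell\|_\infty\le C\sqrt{n/\ln n}$. By Bernstein's inequality, $\sqrt n|\xi_{j\ell}|\le C(\sqrt{y_\ell}+y_\ell/\sqrt{\ln n})$ for variables $y_\ell\ge0$ with $\mE e^{y_\ell}\le3$. By (\ref{eq:order}), the $l$-th largest of $\sqrt n|\xi_{j\ell}|$, $\ell\in I_k$, is at most $CQ\sqrt{\ln(2^ke/l)}$. Hence $\mE T_k\le C$.

For such $a$ we have $|a|_1\le\sqrt n$ and $|a|_2\le\sqrt{n/\ln(2^ke)}$. For the second bound, write $|a|$ as a positive combination of indicators of nested sets and use $\Phi_k(l)\ge\Phi_k(1)$. Therefore $\|f_a\|_P^2\le Cn/(k+1)$. Also $\|f_a\|_\infty\le Cn/(k+1)$, by the $l_1$-bound for cosines and by (\ref{eq:wav}) for wavelets. Now (\ref{eq:tal}) gives $P(T_k>Cu)\le e^{-u(k+1)}$ for $u\ge1$. Thus
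$$
\mE\sup_{\|a\|_{lev}\le1}\langle\xi_j,a\rangle=\mE\max_kT_k\le C.
$$

For an integer $y\ge1$, apply (\ref{eq:tal}) to the unit ball of the norm on the right side below. With probability at least $1-e^{-2y}$,
$$
|\langle\xi_j,a\rangle|\le C\big(\|a\|_{lev}+\sqrt{y/n}\,|a|_2+(y/n)\|f_a\|_\infty\big)\qquad\mbox{for all }a,
$$
where $C$ does not depend on $y$. Let $y_j$ be the least $y$ for which this holds. Then $\mE e^{y_j}\le C$. Sum over the rows and apply (\ref{eq:order}) to $y_1,\ldots,y_d$.
\end{proof}

{\em Step 1: a feasible approximation.} Let $\cL(f)$ be the expected logistic loss of $f$ minus that of $g$. As $g$ is additive and $\int g_j=0$, we have $|\mu|+\sum_j\|g_j\|_\infty\le3b$. For wavelets, let the row $B_j$ contain the coefficients of the projection of $g_j$ on the levels $k\le k^*$. For cosines, use the de la Vall\'ee Poussin mean that preserves the frequencies $\ell\le2^{k^*}$ and removes $\ell\ge2^{k^*+1}$.

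In both cases $|B_{j\ell}|\le|\beta_{j\ell}|$ and $\|f_{B_j}\|_\infty\le C\|g_j\|_\infty$. So $g^\circ=\mu+f_B$ is feasible for a grid value $\bar b\in[b,C(1+b)]$, which we fix. Moreover, $\|f_{B_j}-g_j\|_1\le C(\ln n/n)^{s_j}\le Cm_j/n$, because $s_j>1/2$. The last bound also holds for analytic classes. The loss is 1-Lipschitz, so $\cL(g^\circ)\le C\en^2$.

Write a feasible function as $f=g^\circ+\Delta$, where $\Delta=u+f_A$. The loss is strongly convex on $[-\bar b,\bar b]$, so
\be \label{eq:curv}
\|f-g\|_P^2\le C_b\cL(f),\qquad\|\Delta\|_P^2\le C_b(\cL(f)+\en^2).
\ee

{\em Step 2: the penalty.} Fix a grid value $\tau\asymp\min(\sqrt{\ln n},1+\sqrt{S/M})$, and put $\Omega=\|\cdot\|_{gr}+\tau\|\cdot\|_{lev}$. Then
\be \label{eq:tau}
\tau\sqrt{M/n}\le C\en,\qquad\en\sqrt{\ln n}/\tau\le C\sqrt{(S+M\ln n)/n}.
\ee
Let $B'$ keep the entries of $B$ that exceed $n^{-1/2}$ in absolute value. Take $v_{jk}$ from Lemma \ref{le:count} with $\gamma=1$. On level $k$ of row $j$, the matrix $B'$ has at most $v_{jk}$ nonzero entries. On the same level, $\sqrt n(B-B')$ has entries bounded by one and $l_1$-norm at most $v_{jk}$. Since $\int_0^v\ln(2^ke/x)dx\le2\Phi_k(v)$,
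$$
\|B-B'\|_{lev}\le CM/n,\qquad\|B-B'\|_{gr}\le\sqrt{2S/n}\,\|B-B'\|_F\le C\sqrt{SM}/n.
$$
Apply (\ref{eq:slope}) to the rows of $B'$ and to each of its levels. The Cauchy--Schwarz inequality, Lemma \ref{le:count} and (\ref{eq:tau}) give
$$
\Omega(B)-\Omega(B+A)\le\Omega(B')-\Omega(B'+A)+2\Omega(B-B')\le C_1\en\|A\|_F+C_1\en^2-\Omega(A).
$$
If $C_1\en\|A\|_F>\Omega(A)/2$, then $A$ lies in the cone of Assumption \ref{as:wre}. This follows from (\ref{eq:tau}) and $\sum|A_{j\ell}|\le\sqrt n\|A\|_{lev}$. In that case $\|A\|_F\le\|\Delta\|_P/\sqrt\nu$. Put $\Theta=\Omega(A)+\en\|\Delta\|_P$. In either case,
\be \label{eq:pen}
\Omega(B)-\Omega(B+A)\le C\en\|\Delta\|_P/\sqrt\nu+C\en^2-\Theta/2.
\ee

{\em Step 3: localization.} We follow the usual scheme for Lipschitz losses (see \cite{acl19}). Let $\delta\ge\bar b\en^2$. Let $Z$ be the supremum, over feasible points with $\Theta\le\delta$, of the absolute centred empirical mean of the difference between the losses of $f$ and $g^\circ$. On this set $\sum_j\|f_{A_j}\|_\infty\le2\bar b$ and
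$$
|u|/\sqrt n\le(\|\Delta\|_P+|\mE f_A(\bX)|)/\sqrt n\le\en\|\Delta\|_P+\sqrt\Lambda\,\|A\|_{gr}\le C\delta.
$$
Symmetrization, contraction and Lemma \ref{le:noise} give $\mE Z\le C\delta$. Apply (\ref{eq:tal}) with $\sigma=\delta/\en$, $U=2\bar b$ and $y=\ln n\le Cn\en^2$. With probability at least $1-1/n$ we get $Z\le C_2\delta$, where $C_2$ does not depend on $\delta$.

Fix the least grid value $\lambda\ge8C_2$. On this event, consider a feasible point with $\Theta\le\delta$ at which the objective (\ref{eq:convex}) is no larger than at $g^\circ$. By (\ref{eq:pen}) and (\ref{eq:curv}),
$$
\cL(f)+\lambda\Theta/2\le C_2\delta+C\lambda\en\|\Delta\|_P/\sqrt\nu+C\lambda\en^2\le C_2\delta+\cL(f)/2+C_3\en^2/\nu,
$$
where $C_3$ depends on $b$ but not on $\delta$. With $\delta=\max(\bar b,8C_3)\en^2/\nu$ this yields
\be \label{eq:final}
\cL(f)+\lambda\Theta\le\lambda\delta/2.
\ee
Suppose that the minimizer had $\Theta>\delta$. By convexity, (\ref{eq:final}) would apply to the point with $\Theta=\delta$ on the segment joining it to $g^\circ$, which is impossible. So (\ref{eq:final}) applies to the minimizer, and (\ref{eq:curv}) and (\ref{eq:plug}) finish the proof. \qed

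\subsubsection{Proof of Theorem \ref{th:marginupper}} \label{sec:pfmargin}
We first show that $|\cH_D|\le4e^D$. Note that $\sum_{z\ne0}(1+|z|)^{-2}<1.3$. For fixed $r,i,K$, the sum of $e^{-L(f)}$ over $z$ is at most
$$
\exp\Big(-r-i-8\cdot2^K+2\sum_k2^ke^{-2(k-K)_+}\Big)\le\exp(-r-i-3\cdot2^K).
$$
Hence the sum of $e^{-{\rm length}}$ is at most $1/10$ over atoms, at most $1/2$ over terms, and at most $1$ over nonempty sequences of terms. Over functions $G$ it is at most $2.3\sum_{i\ge0}e^{-i}<4$, as required.

The next lemma is a form of universal wavelet compression, in the spirit of \cite{bm00}.
\begin{lemma} \label{le:atom}
For every $j$ and $K\ge0$ there is an atom $f_{jK}$ with $L(f_{jK})\le C2^K$ and $\|g_j-f_{jK}\|_\infty\le C2^{-Ks_j}$.
\end{lemma}
\begin{proof}
Drop the index $j$. The wavelet coefficients satisfy $|\beta_{[k]}|_p\le C2^{-k(s+1/2-1/p)}$ with $s>1/p$. For a Sobolev class this holds with $p=2$ and any $r>s$, since by the vanishing moments its cosine level $k'$ contributes at most $C2^{-k's}\min(1,2^{(k'-k)r})$ to $|\beta_{[k]}|_2$.

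Take $i=\lceil Ks\rceil$. For $\ell\in I_k$, obtain $z_\ell$ by rounding $2^{i+k/2}(1+|k-K|)^2\beta_\ell$ towards zero. By (\ref{eq:wav}) the error is at most $C2^{-i}\sum_k(1+|k-K|)^{-2}\le C2^{-Ks}$. For finite $0<\gamma\le p$, H\"older's inequality gives
$$
\sum_{\ell\in I_k}|z_\ell|^\gamma\le C\,2^K\,2^{(k-K)(1-\gamma s)}(1+|k-K|)^{2\gamma}.
$$
For $k\le K$, take $\gamma=\min(1,1/(2s))$ and use $\ln(1+|z|)\le|z|^\gamma/\gamma$. For $k>K$, take $\gamma=\min(p,\max(1,2/s))$. Then $\gamma s>1$, and both $\ln(1+|z|)$ and $I\{z\ne0\}$ are at most $|z|^\gamma$ for integer $z$. In both ranges the contributions to $L$ decay geometrically in $|k-K|$. So $z$ has finite support and $L\le C2^K$.
\end{proof}

Put $h=h_n<1$, $t=nh^\alpha$, $m_j=m_j(t)$, $M=M(t)$, $N=N(t)$ and $D=S+M+N$. Then
$$
h=\sqrt{D/t},\qquad D/n=h^{2+\alpha},\qquad1\le D\le t\le n.
$$
Since $h\ge t^{-1/2}$, we have $n\le t^{1+\alpha/2}$ and $\ln n\le Cm_1\le CD$. So the selection step costs $Ch^{1+\alpha}$. By Lemma \ref{le:erm}, it remains to find $G$ of length at most $CD$ with $\cE(I\{G\ge0\})\le Ch^{1+\alpha}$.

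If $|\mu|>\sum_j\|g_j\|_\infty$, then $\eta^*$ is constant and $G=\pm1/n$ will do. Otherwise $|\mu|\le Cd_0\le Cn$. Choose an integer $v$ with $|v/n-\mu|\le1/n\le h$. It contributes at most $C\ln n$ to the length.

Let $K_j=\lfloor\log_2m_j\rfloor$ and $K=\lfloor\log_2D\rfloor$. For $K_j<k\le K$ we have $2^{k(s_j+1/2)}/\sqrt t>1$. Let $u_{jk}$ be this number rounded up, and let $\zeta_{jk}$ be independent Bernoulli variables with means $1/u_{jk}$. Define
$$
G(\bx)=\frac vn+\sum_{j=1}^{d_0}\Big(f_{jK_j}+\sum_{K_j<k\le K}\zeta_{jk}u_{jk}(f_{jk}-f_{j,k-1})\Big)(x_j).
$$

{\em Bias.} If $s_j\ge1/2$, then $D^{-s_j}\le m_j^{-s_j}(m_j/D)^{1/2}=m_j/\sqrt{tD}$. If $s_j<1/2$, then $D^{-s_j}\le N^{-s_j}$. Hence
\be \label{eq:bias}
\sum_jD^{-s_j}\le M/\sqrt{tD}+\sqrt{N/t}\le2h.
\ee
The expectation of $G$ telescopes to $v/n+\sum_jf_{jK}$. By Lemma \ref{le:atom}, $\|\mE G-g\|_\infty\le Ch$.

{\em Length.} Summing geometric series and using (\ref{eq:bias}),
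\be \label{eq:W}
W:=\sum_{j,k}\frac{2^k}{u_{jk}}\le\sqrt t\sum_j\sum_{K_j<k\le K}2^{k(1/2-s_j)}\le C\sum_{s_j>1/2}m_j+C\sqrt{tD}\sum_{s_j<1/2}D^{-s_j}\le CD.
\ee
Each retained difference is a pair of terms of total length at most $C2^k$. So the expected length of $G$ is at most $C(\ln n+S+M+W)\le CD$.

{\em Fluctuations.} By Lemma \ref{le:atom}, $u_{jk}\|f_{jk}-f_{j,k-1}\|_\infty\le C\sqrt{2^k/t}\le Ch$. At each fixed $\bx$, the random part of $G(\bx)$ is therefore a sum of independent variables bounded by $Ch$, with total variance at most $CW/t\le Ch^2$. Bernstein's inequality and the bias bound give
$$
P(|G(\bx)-g(\bx)|\ge y)\le Ce^{-cy/h}\qquad\mbox{for all }\bx\in[0,1]^d,\ y\ge0.
$$
Put $T(\bx)=|2p(\bx)-1|$. A wrong sign at $\bx$ requires $|G(\bx)-g(\bx)|\ge|g(\bx)|\ge T(\bx)$. By Fubini's theorem and (\ref{eq:margin}),
$$
\mE\,\cE(I\{G\ge0\})\le C\,\mE\,T(\bX)e^{-cT(\bX)/h}\le C\sum_{l\ge1}(lh)^{1+\alpha}e^{-c(l-1)}\le Ch^{1+\alpha}.
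$$
By Markov's inequality, some realization of $G$ has both the required length and the required risk.

Finally, suppose that $d'\ge1$ components have $s_j=1/2$, and take $D=S+M\ln(ed_0)+N$. Only (\ref{eq:W}) changes. With $M'=d'\sqrt t\le M$, these components add at most $M'\log_2(2d'D/M')\le CD$ to $W$. \qed

\subsection{Proofs of the lower bounds}
\subsubsection{Proof of Theorem \ref{th:lower}}
We use two arrays $\varphi_{il}$, $i\le V$, $l\le Q$, of orthonormal functions on $[0,1]^d$.
\begin{itemize}
\item In the first, $Q=1$ and the functions are $\psi_\ell(x_j)$, $j\le d_0$, $\ell\in I_{k_j}$. Here $k_j$ is the largest integer with $2^{k_j}\le\max(1,m_j(n)/8)$. Thus $V\ge M(n)/16$.
\item In the second, $V=d_0$, $Q=\lfloor d/d_0\rfloor$ and $\varphi_{il}=\psi_1(x_{(i-1)Q+l})$. Thus $V\ln(2Q)\ge cS$.
\end{itemize}
Draw independent uniform signs $\omega_i$ and indices $l_i\le Q$. For a small constant $\kappa>0$ put
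$$
g=\delta\sum_{i=1}^V\omega_i\varphi_{il_i},\qquad\delta^2=\kappa^2\min\Big(\frac{\ln(2Q)}n,\frac1V\Big),\qquad h=\delta\sqrt V\le\kappa.
$$
In the first array $\delta\le\kappa/\sqrt n$, and in the second $\delta\le\kappa$. The definitions of the classes then show that $g\in\cG$ for small $\kappa$. For one of the arrays $h\ge c\kappa\min(1,\en)$. So it suffices to bound the average excess risk from below by $ch$.

Below, expectations include the prior. We have $\sum_i\varphi_{il_i}^2\le CV$ pointwise. Hence $\mE g^2(\bX)=h^2$ and $\mE g^4(\bX)\le Ch^4$, which give $\mE|g(\bX)|\ge c_1h$ and $\mE|g(\bX)|^3\le Ch^3$. Comparing with the model $g=0$, the mutual information ${\cal I}$ between $g$ and the data is at most $nh^2/8\le\kappa^2V\ln(2Q)$.

Fix a function $\sigma$ with values $\pm1$, and put $u_i^2=\sum_l\langle\sigma,\varphi_{il}\rangle^2$. By Bessel's inequality $\sum u_i^2\le1$. For $\lambda>0$,
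$$
\ln\mE e^{\lambda\langle\sigma,g\rangle}\le\sum_i\ln\Big(1+\frac{\cosh(\lambda\delta u_i)-1}Q\Big)\le\frac{C\lambda^2\delta^2}{\ln(2Q)}.
$$
For the last step, a summand with $x=\lambda\delta u_i$ is at most $x^2/\sqrt{2Q}$ if $x\le\frac12\ln(2Q)$, and at most $x\le2x^2/\ln(2Q)$ otherwise. Let $\widetilde\sigma=2\widetilde\eta-1$. The Donsker--Varadhan inequality gives $\lambda\mE\langle\widetilde\sigma,g\rangle\le{\cal I}+C\lambda^2\delta^2/\ln(2Q)$. Optimizing over $\lambda$, we get $\mE\langle\widetilde\sigma,g\rangle\le C\kappa h$.

The average excess risk equals $\frac12\mE(|\tanh(g/2)|-\widetilde\sigma\tanh(g/2))$. Since $|\tanh x-x|\le|x|^3/3$, it is at least $(c_1-C\kappa-C\kappa^2)h/4$. Take $\kappa$ small. \qed

\subsubsection{Proof of Theorem \ref{th:marginlower}}
Put $h=h_n$ and $t=nh^\alpha$. Then $t\ge1$ and $\rho(t)\ge h$.

Fix $\phi\in C_c^\infty(0,1)$ with $|\phi|\le1$, equal to $1$ on one interval and to $-1$ on another. For $\theta\in\mathbb R^m$ let $F_\theta(x)=\sum_{l=0}^{m-1}\theta_l\phi(4mx-l)$, which is supported in $[0,1/4]$. Let $|\theta|_\infty\le1$. The coefficients of $F_\theta$ satisfy $2^{k/2}|\beta_{[k]}|_\infty\le C\min(1,(m/2^k)^r)$ for wavelets. For cosines, $|\beta_{[k]}|_2$ obeys the same bound with any fixed integer $r>s_j$. Therefore $cm^{-s_j}F_\theta\in\frac12\cF_j$. Also fix $\phi_*\in C_c^\infty(1/2,1)$ with $\phi_*\ge0$ and $\phi_*(3/4)>0$, small enough to lie in every $\frac12\cF_j$.

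Say that $V$ points are {\em shattered at height $y$} if every vector in $\{\pm y\}^V$ is the vector of values at these points of some sum $\sum_jg_j(x_{i_j})$, with $g_j\in\frac12\cF_j$ supported in $[0,1/4]$. All our points lie in $[0,1/2]^d$, and unspecified coordinates equal $1/2$. We give one construction for each term of $\rho$.

{\em The term $S$.} If $d<2d_0$, then $S\le2M(t)$ and no construction is needed. Otherwise let $v=\lfloor\log_2(d/d_0)\rfloor$. Label $d_02^v$ features by pairs $(j,e)$ with $j\le d_0$ and $e\in\{\pm1\}^v$. For $j\le d_0$ and $l\le v$, take a point with $\phi(4x_{(j,e)})=e_l$ for all $e$. The functions $c\sum_j\phi(4x_{(j,e^j)})$, $e^j\in\{\pm1\}^v$, shatter these $d_0v\ge cS$ points at height $c$.

{\em The term $N$.} If $N=N(t)>0$, then $N\ge1$. Let $V=\lceil N\rceil$. Take the diagonal points $(x_l,\ldots,x_l)$ with $\phi(4Vx_l-l)=1$, $0\le l<V$. The functions $c\sum_{s_j<1/2}V^{-s_j}F_\omega(x_j)$, $\omega\in\{\pm1\}^V$, shatter them at a height of at least $c\sqrt{N/t}$.

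{\em The term $M$.} We use Walsh wavelet packets \cite{cw92} and a pigeonhole argument as in \cite{s85}. Let $K_j=\lfloor\log_2m_j(t)\rfloor$. Let $T=2^L$ be the largest power of two not exceeding $\sum_j2^{K_j}$, so that $T\ge M(t)/4$. Adding the numbers $2^{K_j}$ in decreasing order, we find a set $J$ with $\sum_{j\in J}2^{K_j}=T$. By Kraft's theorem there are binary words $w_j$, $j\in J$, of lengths $L-K_j$, none a prefix of another.

For a given $j$, split $z\in\{0,1\}^L$ as $(z',z'')$, where $z''$ has $K_j$ bits and is read as an integer. Define
$$
e_{jl}(z)=\sqrt{2^{K_j}/T}\,(-1)^{\langle w_j,z'\rangle}I\{z''=l\},\qquad0\le l<2^{K_j}.
$$
These $T$ vectors form an orthonormal basis of $\mathbb R^T$. Indeed, for equal $j$ their supports are disjoint. For different $j$ they are tensor products with orthogonal factors at a position where the two words differ.

For each $z$ choose a point $\bx^z$ with $\phi(4\cdot2^{K_j}x_j^z-z'')=(-1)^{\langle w_j,z'\rangle}$ for all $j\in J$. For $\theta_j\in\mathbb R^{2^{K_j}}$,
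\be \label{eq:walsh}
\sum_{j\in J}\sqrt{2^{K_j}/t}\;F_{\theta_j}(x_j^z)=\sqrt{T/t}\,\sum_{j,l}\theta_{jl}e_{jl}(z).
\ee
We have $\sqrt{2^{K_j}/t}\le2^{-K_js_j}$. So the components on the left are admissible, after multiplication by $c$, whenever $|\theta|_\infty\le1$.

For $\sigma\in\{\pm1\}^T$ let $\theta(\sigma)$ be its coefficient vector in this basis. Round $\theta(\sigma)/8$ to the nearest integer vector $y(\sigma)$. Then $|y(\sigma)|_1\le|\theta(\sigma)|_2^2/16=T/16$. The number of such integer vectors is at most $e^{3T/16}(\sum_{i\in\mathbb Z}e^{-3|i|})^T\le2^{T/2}$. Hence $y$ is constant on a set $\Sigma$ of at least $2^{T/2}$ sign vectors.

Since $\sum_{i\le T/10}\binom Ti<2^{T/2}$, the Sauer--Shelah lemma gives $V>T/10$ coordinates on which $\Sigma$ realizes every sign pattern. Given a pattern $\omega$, choose $\sigma,\sigma'\in\Sigma$ that restrict to $\omega$ and $-\omega$. Then $\theta=(\theta(\sigma)-\theta(\sigma'))/8$ satisfies $|\theta|_\infty\le1$, and (\ref{eq:walsh}) equals $\sqrt{T/t}\,\omega/4$ on these coordinates. Thus $V\ge M(t)/40$ points are shattered at height $c\sqrt{M(t)/t}$.

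{\em Conclusion.} Choose the construction for the largest term, and scale it down. We obtain $V\ge cth^2$ points $\bx^1,\ldots,\bx^V$ that are shattered at height $\kappa h$ for every sufficiently small constant $\kappa$. Add $\phi_*$ to each of the $d_0$ components. The resulting logits $g_\omega\in\cG$ satisfy $g_\omega(\bx^i)=\kappa h\omega_i$. At $\bx^*=(3/4,\ldots,3/4)$ they all equal $d_0\phi_*(3/4)$.

Give mass $h^\alpha/V$ to each $\bx^i$ and the remaining mass to $\bx^*$. Then
$$
P(|2p(\bX)-1|\le u)\le h^\alpha I\{u\ge\tanh(\kappa h/2)\}+I\{u\ge c\},
$$
so (\ref{eq:margin}) holds for large $C_0$. Changing one sign of $\omega$ gives a Kullback--Leibler divergence between samples of at most $n(h^\alpha/V)(2\kappa h)^2/8\le C\kappa^2$. This is at most $1/2$ for small $\kappa$. By Pinsker's inequality, every classifier errs at each $\bx^i$ with probability at least $1/4$ on average over $\omega$. Its average excess risk is therefore at least $\frac14h^\alpha\tanh(\kappa h/2)$. \qed

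\medskip
It remains to justify the remark after Theorem \ref{th:marginlower}. Let $\alpha=0$, $s_j\equiv s<1/2$, $V=\lceil N(n)\rceil$ and $h=\min(1,\sqrt{N(n)/n})$. Take $g_\omega=\kappa hd_0^{-1}\sum_jF_\omega(x_j)$, so that $\|g_\omega\|_\infty\le\kappa$. Let $U$ be uniform on the set where $\phi(4Vx-l)=1$ for some $0\le l<V$. Let $\mP_X$ be the equal mixture of the law of $(U,\ldots,U)$ and the uniform law on the cube. Its marginal densities are bounded, and ${\rm Var}\,f_A(\bX)\ge\|A\|_F^2/2$ for all $A$. Changing one sign moves $g_\omega$ by at most $2\kappa h/\sqrt V$ in $\|\cdot\|_P$. The last argument of the proof then gives the lower bound $ch$.

\subsection{Proof of Proposition \ref{pr:hard}}
Choose $0<\delta\le0.1$ with $(2-2\delta)\frac{2s}{2s+1}>1$. Put $d_0=k$, $d=k^2$ and $n=\lceil k^{2-2\delta}\rceil$. For some $\kappa\in(0,1/4)$ and all large $k$ we have $\en\le n^{-2\kappa}$. Let $\gamma=n^{-\kappa}$.

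Let $Z=(Z_0,\ldots,Z_d)$ be an observation in the testing problem, and condition on $v$. Under the alternative its precision matrix is $I+vv^T$. So, given $Z_1,\ldots,Z_d$, the variable $Z_0$ is $N(u,1/2)$, where $u=\frac12\sum_{j\ge1}v_jZ_j$. The variable $u$ is centred Gaussian with variance $k/(2k+4)$.

Put $X_j=1/4+\arctan(Z_j)/(2\pi)$. These variables lie in $(0,1/2)$ and have uniformly bounded densities. Let $\Pi$ be the Taylor polynomial of $x\mapsto\tanh(\gamma x/2)$ at zero, of a fixed degree larger than $2/\kappa$. Let $\widetilde\Pi(z)=\mE\,\Pi(z+{\rm i}\zeta)$, where $\zeta\sim N(0,1/2)$. This is a real odd polynomial with coefficients $O(\gamma)$, and $\mE\,\widetilde\Pi(x+\zeta)=\Pi(x)$. Draw $Y$ so that $\mE(2Y-1|Z)$ equals $\widetilde\Pi(Z_0)$ clipped to $[-1,1]$. Call $(\bX,Y)$ a Gaussian pair. Under the null, $Y$ is a fair coin independent of $\bX$.

By a smooth cutoff, choose $\chi\in C_c^\infty(0,1/2)$ with $\chi(X_j)=Z_j$ whenever $|Z_j|\le\ln n$, and with each derivative bounded by a power of $\ln n$. For large $k$ the logit
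$$
g(\bx)=\sum_{j\ge1:\,v_j\ne0}\big(\gamma v_j\chi(x_j)/2+\phi_*(x_j)\big)
$$
belongs to $\cG$. Under the alternative, a Gaussian pair is within $o(1/n)$ in total variation of a pair with the same features and logit $g$. Indeed, the Taylor remainder has mean absolute value $O(n^{-2})$. Clipping and the events $|Z_j|>\ln n$ contribute less than any power of $1/n$.

If ${\bf U}$ is uniform on the cube, Hoeffding's inequality gives $g({\bf U})\ge ck$ with probability at least $1-e^{-ck}$. So the pair $({\bf U},1)$ also follows the logit $g$ up to $o(1/n)$ in total variation.

Form a training sample of size $n$ from the equal mixture of the two kinds of pairs. This design has bounded marginal densities and $\nu=1/2$. Train the supposed classifier on it, and compute its error rate on $n$ further Gaussian pairs. Under the null this rate is $1/2+O_P(n^{-1/2})$. Under the alternative the Bayes error on Gaussian pairs is at most $1/2-c\gamma$, and the classifier exceeds it by $o_P(\gamma)$. Since $\gamma\gg n^{-1/2}$, thresholding at $1/2-c\gamma/2$ is a consistent polynomial-time test. It uses at most $2n=o(k^{2-\delta})$ observations, contrary to the conjecture. \qed

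\end{document}
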